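\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

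\title[Elliptic Calabi--Yau 4-folds over toric bases]{On the connectedness of the web of elliptic Calabi--Yau 4-folds over toric bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every elliptic Calabi--Yau 4-fold with a rational section over a toric 3-fold is connected to the sextic 4-fold by birational maps and at most five deformations, through Calabi--Yau varieties with canonical singularities. In particular the Weierstrass models over toric bases used in four-dimensional F-theory form a single web. We also show that the corresponding statement is false in every sufficiently large dimension.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Calabi--Yau variety} we mean a normal complex projective variety $X$ with canonical singularities and $K_X \sim 0$. A \emph{family} of Calabi--Yau varieties is a flat projective morphism over an irreducible variety, all of whose fibers are Calabi--Yau. We say that $X$ and $X'$ are \emph{connected by $\ell$ families} $\cX_1, \dots, \cX_\ell$ if $X$ is birational to a fiber of $\cX_1$, some fiber of $\cX_i$ is birational to a fiber of $\cX_{i+1}$ for each $i<\ell$, and $X'$ is birational to a fiber of $\cX_\ell$. Conifold and extremal transitions are the basic examples. The problem of which Calabi--Yau varieties are connected goes back to M.~Reid \cite{reid}.

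In dimension three, connectedness is known for complete intersections in products of projective spaces \cite{gh, wang}, and for toric hypersurfaces by the computer classification of reflexive polytopes \cite{ks, fred}. For elliptic 3-folds with a section over a rational surface it is standard in the physics literature \cite{mv, mt}, and rests on the reduction of the base to a minimal surface \cite{grassi, gross}. In dimension four, complete intersections were treated in \cite{bls}.

The 4-folds used in F-theory are elliptic, and the large known classes of them have toric bases. These bases have not been enumerated. By blowing up and down from simple bases, Halverson, Long and Sung \cite{hls} built a connected collection of more than $10^{755}$ of them, and Taylor and Wang \cite{tw1, tw2} sampled the bases which can be reached from $\bP^3$. Such collections are connected by construction. To our knowledge it has remained open whether \emph{all} elliptic Calabi--Yau 4-folds over toric bases lie in one web. Our main result is that they do. Throughout, an \emph{elliptic fibration} is a surjective morphism to a normal projective variety whose generic fiber is a curve of genus one with a rational point.

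\begin{theorem}[$=$ Theorem \ref{main}] \label{main-intro}
Let $X$ be a Calabi--Yau variety with an elliptic fibration over a projective toric variety of dimension $n \leqslant 3$. Then $X$ is connected to a smooth hypersurface of degree $n+3$ in $\bP^{n+2}$ by at most five families.
\end{theorem}

The base may be singular and the singular fibers are arbitrary. Bases obtained from a toric one by arbitrary, not necessarily toric, blow-ups are included, since we may compose with the blow-down.

A small example shows how the connections are made. Consider
$$
y^2 = x^3 + g, \qquad g = c_1 t_1 + c_2 t_1^{-1} + c_3 t_2^{-1} + c_4 t_1^{-6} t_2,
$$
with general $c_i$. The Laurent polynomial $g$ is a section of $-6K$ both on the Hirzebruch surface $\mathbb{F}_{12}$ and on $\bP^1 \times \bP^1$. Its Newton polygon has the origin in its interior, so both Weierstrass models have canonical singularities. They are birational, and hence the two families are connected.

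The use of nested Newton polytopes is classical \cite{acjm, ks, fred}, and the toric minimal model program was applied to webs of polygons by Miura \cite{miura}. We run this program in the lattice of monomials of $g$, and not on the base. The resulting Mori fiber space may be highly twisted. We remove the twist by a move which adjoins to $g$ the inverse of one of its monomials (Lemma \ref{opposite}), and two such moves always suffice.

We do not settle the case of arbitrary bases of dimension three, although some irrational bases are covered by Corollary \ref{fano}. Nor do we claim that the intermediate 4-folds have smooth crepant resolutions.

The last section shows that a bound on the dimension is needed.

\begin{theorem}[$=$ Theorem \ref{high}] \label{high-intro}
For every sufficiently large $d$ there is a Calabi--Yau $d$-fold with terminal singularities and an elliptic fibration over a toric variety which is not connected to a smooth hypersurface in $\bP^{d+1}$.
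\end{theorem}

\section{Preliminaries}

Let $M$ be a lattice, $N$ its dual, and $\theta_M$ a nonzero invariant top form on the torus $\Spec \bC[M]$. A finite subset of a lattice is \emph{spanning} if it generates the ambient real vector space as a convex cone. For an irreducible $F \in \bC[M]$, let $\omega_F$ be the Poincar\'e residue of $\theta_M/F$ along $\{F=0\}$. The next two lemmas are standard in the theory of toric hypersurfaces (cf.~\cite{bat}). We prove them because we need them on toric varieties which are neither Gorenstein nor Fano.

\begin{lemma} \label{anti}
Let $Z$ be a projective toric variety with character lattice $M$. Let $F \in \bC[M]$ be irreducible, and assume that
\begin{equation} \label{minus1}
\min \{ \la v, m \ra \mid m \in \supp F \} = -1
\end{equation}
for every primitive ray generator $v$ of $Z$. Let $X \subset Z$ be the closure of $\{F=0\}$.
\begin{enumerate}
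\item $X$ is Gorenstein and $\omega_F$ generates its dualizing sheaf.
\item $X$ is Calabi--Yau if and only if $\omega_F$ is regular on a resolution of $X$.
\item If $F$ varies in an algebraic family of such polynomials, the varieties $X$ form a flat family in which the Calabi--Yau locus is open.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{minus1}) the divisor of $\theta_M/F$ is $-X$, so the ideal sheaf of $X$ is isomorphic to $\omega_Z$. As $\sO_Z$ and $\omega_Z$ are Cohen--Macaulay, so is $X$. Applying $\mathscr{H}om(-,\omega_Z)$ to $0 \to \omega_Z \to \sO_Z \to \sO_X \to 0$ gives $\omega_X \simeq \sO_X$, with generator $\omega_F$. This proves (1).

If $\omega_F$ is regular on a resolution, it is regular on the normalization. The conductor is then trivial, so $X$ is normal, and it is canonical by definition. The converse is clear.

For (3), the map $\omega_Z \to \sO_Z$ is injective for each value of the parameter, so its cokernel is flat over the parameter space. A Gorenstein singularity is canonical if and only if it is rational \cite[5.24]{km}, and this is an open condition \cite{elkik}.
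\end{proof}

\begin{lemma} \label{bertini}
Let $Q \subset M$ be spanning and let $F$ be a general Laurent polynomial with support $Q$. If $F$ is irreducible, then $\omega_F$ is regular on a smooth projective model of $\{F=0\}$.
\end{lemma}

\begin{proof}
Choose a smooth projective toric variety on which the monomials in $Q$ define a morphism. By Bertini's theorem the closure of $\{F=0\}$ in it is smooth. Along the toric divisor of a ray generator $v$, the form $\theta_M/F$ has order $-1-\min \la v, Q \ra$, which is nonnegative because $Q$ is spanning. Hence its residue is regular.
\end{proof}

We will use the following facts on toric varieties.

\begin{theorem} \label{toric}
\begin{enumerate}
\item \label{t1} Every spanning set of primitive vectors is the set of ray generators of a projective simplicial fan \cite[Ch.~15]{cls}.

\item \label{t2} The minimal model program transforms a projective $\bQ$-factorial toric variety with terminal (resp.~canonical) singularities into a toric Mori fiber space $Y \to S$, where $Y$ is $\bQ$-factorial and terminal (resp.~canonical) and its rays are among the original ones. If the fibers have dimension $r$, exactly $r+1$ ray generators $g_0, \dots, g_r$ lie in the kernel of the map of lattices, and they form a spanning set of it. The other generators correspond bijectively to the rays of $S$. The maximal cones of $Y$ are those generated by $r$ of the $g_i$ and the generators lying over a maximal cone of $S$ \cite{reidtoric}, \cite[Ch.~15]{cls}.

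\item \label{t3} A terminal $\bQ$-factorial toric 3-fold singularity is a cyclic quotient $\frac1k(a,b,c)$, where $a,b,c$ are prime to $k$ and two of them have sum zero modulo $k$ \cite{ms}.

\item \label{t4} The terminal $\bQ$-factorial toric Fano 3-folds of Picard number one are $\bP^3$, $\bP(1,1,1,2)$, $\bP(1,1,2,3)$, $\bP(1,2,3,5)$, $\bP(1,3,4,5)$, $\bP(2,3,5,7)$, $\bP(3,4,5,7)$, and the quotient of $\bP^3$ by $\mu_5$ acting with weights $(1,2,3,4)$ \cite{kas}.

\item \label{t5} There are five toric del Pezzo surfaces of Picard number one with Du Val singularities, and their singular points have type $A_1$, $A_2$ or $A_3$ \cite[\S 8.3]{cls}.
\end{enumerate}
\end{theorem}

\section{Weierstrass Models and Parameter Spaces}

From now on $M$ has rank $n \geqslant 1$, $T = \Spec \bC[M]$ and $\theta = \theta_M$. For a spanning set $P \subset N$ put
$$
G(P) = \{ m \in M \mid \la p, m \ra \geqslant -6 \text{ for all } p \in P \}.
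$$
This is the set of lattice points of a convex polytope containing the origin. Let $V_P$ be the vector space of pairs $(f,g) \in \bC[M]^2$ such that
$$
\la P, \supp f \ra \geqslant -4, \qquad \la P, \supp g \ra \geqslant -6 .
$$
If $P$ is the set of ray generators of a toric variety $B$, then $V_P = H^0(-4K_B) \oplus H^0(-6K_B)$.

The vectors
$$
(0,1,0), \quad (0,0,1), \quad (p,-2,-3) \quad (p \in P)
$$
are primitive and form a spanning set of $N \oplus \bZ^2$. Fix a projective toric variety $Z_P$ with these ray generators. For $(f,g) \in V_P$ consider the irreducible Laurent polynomial
\begin{equation} \label{weier}
F = \frac{y^2 - x^3 - f x - g}{xy} \in \bC[M \oplus \bZ^2].
\end{equation}
Its exponents are $(0,-1,1)$, $(0,2,-1)$, the vectors $(m,0,-1)$ with $m \in \supp f$, and the vectors $(m,-1,-1)$ with $m \in \supp g$. Each has pairing at least $-1$ with each ray generator, and for each ray the value $-1$ is attained by one of the first two. So Lemma \ref{anti} applies. Up to a constant, $\omega_F$ is
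\begin{equation} \label{form}
\omega = \frac{dx}{y} \wedge \theta .
\end{equation}
We have proved the following statement.

\begin{proposition} \label{param}
The pairs $(f,g) \in V_P$ for which $\omega$ is regular on a smooth projective model of $y^2 = x^3+fx+g$ form an open subset of $V_P$. If it is nonempty, it parameterizes a family $\cW(P)$ of Calabi--Yau hypersurfaces in $Z_P$.
\end{proposition}

Note that the regularity condition does not involve $P$. We now show that these families contain all the varieties of Theorem \ref{main-intro}.

Let $X$ be a Calabi--Yau variety with an elliptic fibration whose base is birational to $T$. Write the generic fiber as $y^2=x^3+fx+g$ with $f,g \in \bC(T)$. A generator of $H^0(K_X)$ has the form $h\omega$ with $h \in \bC(T)$. After rescaling $x$ and $y$ we may assume $h=1$.

For a prime divisor $D$ on a normal birational model of $T$, let $e_D$ be the largest integer with $\ord_D f \geqslant 4e_D$ and $\ord_D g \geqslant 6e_D$. Put
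$$
k_D = \ord_D \theta - e_D .
$$

\begin{lemma} \label{kd}
We have $k_D \geqslant 0$ for every $D$. If $D$ is a divisor on the base of the fibration, then $k_D=0$.
\end{lemma}

\begin{proof}
Let $s$ be a uniformizer at $D$. The substitution $x=s^{2e_D}x'$, $y=s^{3e_D}y'$ gives a minimal Weierstrass model $W$ over the local ring of $D$. It has Du Val singularities and an integral special fiber \cite[III.3]{mir}, and $s^{-k_D}\omega$ generates its dualizing sheaf. Thus $\omega$ has order $k_D$ along the special fiber. Since $X$ is canonical, $k_D \geqslant 0$.

If $k_D>0$, then $\omega$ vanishes along every divisorial valuation dominating $D$, because $W$ is canonical. If $D$ lies on the base, some prime divisor of $X$ dominates it, and $\omega$ does not vanish there.
\end{proof}

\begin{proposition} \label{member}
Let $B$ be a projective toric variety with torus $T$ and set of ray generators $P$. Suppose that $k_D=0$ for all prime divisors $D$ of $B$, as is the case when $B$ is the base of the fibration. Then $X$ is birational to a member of $\cW(P)$, and $G(P)$ is spanning.
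\end{proposition}

\begin{proof}
If $D$ meets $T$, then $e_D=\ord_D\theta=0$. Hence $f$ and $g$ are Laurent polynomials. If $D$ is a toric divisor of $B$, then $e_D=-1$. Hence $(f,g) \in V_P$, and the first assertion follows from Proposition \ref{param}.

Suppose $G(P)$ is not spanning. Then some primitive $v \in N$ is nonnegative on $G(P)$, which contains the supports of $f$ and $g$. For the toric divisor $D$ defined by $v$ we get $e_D \geqslant 0$ and $\ord_D \theta=-1$. This contradicts Lemma \ref{kd}.
\end{proof}

To pass from one family to another we use a combinatorial relation.

\begin{definition}
Two spanning sets $P,P' \subset N$ are \emph{adjacent} if $G(P) \cap G(P')$ is spanning.
\end{definition}

\begin{proposition} \label{adjacent}
If $P$ and $P'$ are adjacent, then some member of $\cW(P)$ is birational to a member of $\cW(P')$.
\end{proposition}

\begin{proof}
Take $f=0$ and $g$ general with support $G=G(P) \cap G(P')$. A positive combination of the vectors $(m,-1,-1)$, $m \in G$, equals $(0,-1,-1)$, and
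$$
3(-1,1)+2(2,-1)+(-1,-1)=0 .
$$
So the support of (\ref{weier}) is spanning in $M \oplus \bZ^2$. A general polynomial with this support takes the form (\ref{weier}) after rescaling $x$ and $y$. By Lemma \ref{bertini}, the pair $(0,g)$ defines a member of both families.
\end{proof}

\section{Spanning Configurations}

We call $P \subset N$ \emph{cubical} if it consists of a basis of $N$ and the negatives of its elements. Then $G(P)$ is the set of lattice points of the cube $[-6,6]^n$ in the dual basis, and $\cW(P)$ is the family over $(\bP^1)^n$. Our goal is to reach a cubical set by a short sequence of adjacencies. The following move will be used to do so.

\begin{lemma} \label{opposite}
Let $P \subset N$ be spanning, $G \subset G(P)$ a spanning set, and $u \in G$. Assume that there is $\xi \in N$ with
$$
-6 \leqslant \la \xi,u \ra <0, \qquad 0 \leqslant \la \xi,m \ra \leqslant 6 \quad \text{for all } m \in G \setminus \{u\}.
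$$
Then there is a spanning set $P' \subset N$ with $G \cup \{-u\} \subset G(P')$. In particular $P'$ is adjacent to $P$.
\end{lemma}

\begin{proof}
For $p \in P$ put $p'=p+j\xi$, where $j \geqslant 0$ is the least integer for which $\la p',u \ra \leqslant 6$. If $j=0$ then $\la p',u \ra \geqslant -6$, and if $j>0$ then $\la p',u \ra>0$. For every other $m \in G$ we have $\la p',m \ra \geqslant \la p,m \ra \geqslant -6$.

Let $P'$ consist of the vectors $p'$ together with $\pm\xi$. Then $G \cup \{-u\} \subset G(P')$. The cone generated by $P'$ contains $P$, so $P'$ is spanning.
\end{proof}

\begin{remark} \label{cube}
Let $n=3$, let $e_1,e_2$ be part of a basis of $M$, and let $u \in M$ have lattice distance $k$ from their span, with $1 \leqslant k \leqslant 6$. We can complete the basis so that $u=(\alpha,\beta,k)$ with $0 \leqslant \alpha,\beta<k$. Then $\pm u$ lie in the cube $[-6,6]^3$.
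\end{remark}

\begin{proposition} \label{formal}
Let $n \leqslant 3$, and let $P \subset N$ be a spanning set such that $G(P)$ is spanning. Then there are spanning sets $P=P_0,P_1,\dots,P_\ell$ with $\ell \leqslant 3$, such that consecutive ones are adjacent and $P_\ell$ is cubical.
\end{proposition}

\begin{proof}
Take a projective simplicial fan \emph{in the lattice $M$} whose ray generators are all the primitive vectors of $G(P)$. Consider a nonzero lattice point in the convex hull of the origin and the generators of one cone. It belongs to $G(P)$, so it lies on a ray of the fan, and therefore it is one of those generators. Hence the toric variety of this fan is terminal.

By Theorem \ref{toric}(\ref{t2}) we obtain a terminal toric Mori fiber space $Y \to S$ whose set $G$ of ray generators is contained in $G(P)$. It is enough to apply Lemma \ref{opposite} at most twice, passing to spanning subsets when convenient, so as to reach a spanning set which lies in $[-6,6]^n$ for some basis.

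If $n=1$, or if $Y=\bP^2$, then $G$ itself lies in such a cube. The only other case with $n=2$ is a Hirzebruch surface, where $G=\{\pm e,u,u'\}$ and $u,u'$ have heights $1,-1$ over the line through $e$. We adjoin $-u$ and keep $\{\pm e,\pm u\}$.

Now let $n=3$. Since $Y$ is terminal, its two-dimensional cones are smooth.

\medskip
\emph{Case 1: $S$ is a point.} We use the list in Theorem \ref{toric}(\ref{t4}). For the five spaces $\bP(1,b,c,d)$ we may take $G=\{e_1,e_2,e_3,-(b,c,d)\}$, where $b,c,d \leqslant 5$. For the other three we may take $G=\{e_1,e_2,u,u'\}$ as follows:
$$
\begin{array}{c|c|c}
Y & u & u' \\ \hline
\bP(2,3,5,7) & (-1,-2,3) & (-1,-1,-2) \\
\bP(3,4,5,7) & (1,-1,4) & (-2,-1,-3) \\
\bP^3/\mu_5 & (1,2,5) & (-2,-3,-5)
\end{array}
$$
In all eight cases $G$ lies in the cube.

\medskip
\emph{Case 2: $S$ is a curve.} Here $G=\{g_0,g_1,g_2,u,u'\}$. The $g_i$ lie in a saturated sublattice $M_0$ of rank two, any two of them form a basis of $M_0$, and $g_0+g_1+g_2=0$. The vectors $u$ and $u'$ have heights $k>0$ and $-k'<0$ over $M_0$.

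We claim that $k \leqslant 3$. Write a lattice vector of height one as $\frac1k(u+\sum a_ig_i)$ with $a_i \in \bZ$. For $\{i,j,l\}=\{0,1,2\}$, the cone generated by $u,g_i,g_j$ has type
$$
\tfrac1k(1,\ a_i-a_l,\ a_j-a_l).
$$
By Theorem \ref{toric}(\ref{t3}) the differences of the $a_i$ are units modulo $k$, and each index $l$ satisfies one of the following conditions modulo $k$:
$$
\text{(i)}\ \ a_i+a_j \equiv 2a_l, \qquad\qquad \text{(ii)}\ \ a_l \equiv a_i+1 \ \text{ for some } i \neq l .
$$
If two indices satisfy (i), say $0$ and $1$, then $3(a_1-a_0) \equiv 0$, so $k \mid 3$. If all three satisfy (ii), we get a cycle of length $2$ or $3$, so $k \mid 2$ or $k \mid 3$. Otherwise we may assume that $0$ satisfies (i), that $1$ and $2$ satisfy (ii), and that $(a_0,a_1,a_2) \equiv (0,a,-a)$. Then one of $a,2a$ is congruent to $1$ and one of them is congruent to $-1$. Again $k \mid 2$ or $k \mid 3$. This proves the claim, and likewise $k' \leqslant 3$.

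Taking $\xi$ to be minus the height, we adjoin $-u$. The spanning set $\{g_0,g_1,g_2,\pm u\}$ lies in a cube by Remark \ref{cube}.

\medskip
\emph{Case 3: $S$ is a surface.} Here $G$ consists of $\pm e$ and of vectors $u_i$ whose images $\bar u_i \in M/\bZ e$ generate the rays of $S$. Each pair $e,u_i$ is part of a basis of $M$, so the $\bar u_i$ are primitive.

We first check that $S$ has Du Val singularities. Over a fixed point of $S$ of type $\frac1r(1,b)$ lie two fixed points of $Y$, of types $\frac1r(c,1,b)$ and $\frac1r(-c,1,b)$. If $b \not\equiv -1$, then Theorem \ref{toric}(\ref{t3}) gives $c \in \{-1,-b\} \cap \{1,b\}$ modulo $r$. This forces $r \leqslant 2$, so that $b \equiv -1$ after all.

Run the minimal model program on $S$, and discard from $G$ the vectors $u_i$ whose rays are contracted. The remaining set is spanning. Its image is the set of ray generators of a Du Val toric surface $S'$ which is a Mori fiber space. We write $\det(\cdot,\bar u_i)$ for the element of $N$ given by the determinant on $M/\bZ e$.

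Suppose first that $S'$ has Picard number one, so that $G=\{\pm e,u_1,u_2,u_3\}$. By Theorem \ref{toric}(\ref{t5}) we have $|\det(\bar u_i,\bar u_j)| \leqslant 4$. The linear form $\det(\cdot,\bar u_3)$ vanishes on $\pm e$ and $u_3$, and has opposite signs on $u_1$ and $u_2$. So we may adjoin $-u_1$. Next, $\det(\cdot,\bar u_1)$ vanishes on $\pm e$ and $\pm u_1$, and has opposite signs on $u_2$ and $u_3$. So we may adjoin $-u_2$.

Suppose instead that $S'$ fibers over $\bP^1$. Then $G=\{\pm e,u_1,u_1',u_2,u_3\}$, where $\bar u_1'=-\bar u_1$ and $\bar u_2,\bar u_3$ lie on opposite sides of this line. Write $\bar u_1=(1,0)$ and $\bar u_2=(b,\delta)$ with $\delta>0$. The two cones containing $\bar u_2$ are Gorenstein, so $b \equiv 1$ and $b \equiv -1$ modulo $\delta$. Thus $\delta \leqslant 2$, and similarly $|\det(\bar u_1,\bar u_3)| \leqslant 2$. Using $\xi=\pm\det(\cdot,\bar u_1)$ we adjoin $-u_2$, and then we discard $u_3$. Using $\xi=\pm\det(\cdot,\bar u_2)$ we adjoin $-u_1$.

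In both situations we reach the spanning set $\{\pm e,\pm u_1,\pm u_2\}$, with $|\det(\bar u_1,\bar u_2)| \leqslant 4$. It lies in a cube by Remark \ref{cube}.
\end{proof}

\section{Connecting the Elliptic Web via Common Specializations}

It remains to leave the class of elliptic fibrations.

\begin{proposition} \label{sextic}
If $P$ is cubical, then some member of $\cW(P)$ is birational to a hypersurface of degree $n+3$ in $\bP^{n+2}$ with canonical singularities.
\end{proposition}

\begin{proof}
Let $t_1,\dots,t_n$ be the coordinates on $T$ given by the dual basis. With general constants $\alpha_i,\beta_i,c$, put
$$
a=\sum_{i=1}^n (\alpha_it_i+\beta_it_i^{-1}), \qquad F=\frac{y^2+axy-x^3-c}{xy}.
$$
The support of $F$ is spanning, so $\omega_F$ is regular by Lemma \ref{bertini}. The least exponent of each variable in $F$ is $-1$, and the greatest total degree is $1$. This is condition (\ref{minus1}) for $\bP^{n+2}$, so $F$ defines a Calabi--Yau hypersurface of degree $n+3$.

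On the other hand, completing the square and the cube gives the Weierstrass equation with
$$
f=-a^4/48, \qquad g=c+a^6/864,
$$
and takes $\omega_F$ to a constant multiple of (\ref{form}). Since $(f,g) \in V_P$, it defines a member of $\cW(P)$.
\end{proof}

\begin{theorem} \label{main}
Let $X$ be a Calabi--Yau variety with an elliptic fibration over a projective toric variety of dimension $n \leqslant 3$. Then $X$ is connected to a smooth hypersurface of degree $n+3$ in $\bP^{n+2}$ by at most five families.
\end{theorem}

\begin{proof}
By Proposition \ref{member}, $X$ is birational to a member of some $\cW(P_0)$ with $G(P_0)$ spanning. Let $P_0,\dots,P_\ell$ be as in Proposition \ref{formal}. We use the families $\cW(P_0),\dots,\cW(P_\ell)$, followed by the family of all hypersurfaces of degree $n+3$ with canonical singularities. Consecutive families have birational members by Propositions \ref{adjacent} and \ref{sextic}.
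\end{proof}

\begin{example}
The 4-fold of degree $3612$ in $\bP(1,1,84,516,1204,1806)$, studied in \cite{tw3}, is birational to a Weierstrass model over $\bP(1,1,84,516)$. Here $G(P)$ is given by $m_i \geqslant -6$ and $m_1+84m_2+516m_3 \leqslant 6$. It contains the spanning set
$$
(\pm1,0,0), \quad (-6,-6,1), \quad (0,-1,0), \quad (-6,37,-6).
$$
In the coordinates $(m_1,\,m_2+6m_3,\,m_3)$ these vectors lie in $[-6,6]^3$. So a single specialization connects this 4-fold to the family over $(\bP^1)^3$.
\end{example}

For 3-folds the theorem recovers the statement recalled in the introduction. The reduction to a minimal surface is that of \cite{grassi, gross}.

\begin{corollary}
A Calabi--Yau 3-fold with an elliptic fibration over a rational surface is connected to the quintic by at most five families. Hence, by \cite{gh, wang}, it is connected to every complete intersection Calabi--Yau 3-fold with $H^1(\sO)=0$ in a product of projective spaces.
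\end{corollary}

\begin{proof}
Let $\mu : S' \to S$ be the minimal resolution of the base. There is a birational morphism from $S'$ to a toric surface $B$, namely $\bP^2$ or a Hirzebruch surface, and we use the torus of $B$.

On $S'$ put $L=-\sum e_DD$ and $E=\sum k_DD \sim K_{S'}+L$. By Lemma \ref{kd}, $E$ is effective and $\mu$-exceptional. The subsystem of $|12L|$ spanned by $f^3$ and $g^2$ has a nef mobile part, and its fixed part has all coefficients less than $12$. Let $E'$ be the $\mu$-exceptional part of the fixed part. Since $K_{S'}$ is $\mu$-nef, so is $12E-E'$. The negativity lemma gives $12E \leqslant E'$, so $E=0$.

Thus Proposition \ref{member} applies to $B$, and we conclude as in Theorem \ref{main}.
\end{proof}

\begin{corollary} \label{fano}
Consider a flat projective family of Gorenstein Fano 3-folds with canonical singularities over an irreducible variety, and assume that one member is toric. Then every Calabi--Yau Weierstrass model over any member is connected to the sextic 4-fold.
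\end{corollary}

\begin{proof}
By Kawamata--Viehweg vanishing, the spaces $H^0(-4K) \oplus H^0(-6K)$ form a vector bundle. Its total space is irreducible and carries a flat family of Gorenstein Weierstrass models with trivial dualizing sheaves. The Calabi--Yau locus is open by \cite{elkik}.

By Theorem \ref{main}, it suffices to show that this locus contains a model over the toric member. There $-K$ is base point free. Take $f=0$ and $g$ general. The model is smooth over its base along the zero section, and it is canonical elsewhere by Bertini's theorem \cite[5.17]{km}.
\end{proof}

For example, cubic and quartic 3-folds degenerate to the toric hypersurfaces $x_0^3=x_1x_2x_3$ and $x_0^4=x_1x_2x_3x_4$ in $\bP^4$.

\section{Further discussions on higher dimensions}

We now construct a two-parameter family of elliptic Calabi--Yau varieties from which no transition leads out.

\begin{theorem} \label{high}
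For every sufficiently large $d$ there is a Calabi--Yau $d$-fold with terminal singularities and an elliptic fibration over a toric variety which is not connected to a smooth hypersurface in $\bP^{d+1}$.
\end{theorem}

Put $q=6d$ and $A=(\bZ/q)^d$, with its standard pairing, and let $\one=(1,\dots,1)$. Multiples of $\one$ are called \emph{constant}. A vector of $A$ is \emph{small} if it has at least $d-3$ equal coordinates, or if it is the reduction of a vector of nonnegative integers with sum at most $q$.

\begin{lemma} \label{code}
For $d \gg 0$ there is a subgroup $\Lambda \subset \one^\perp$ containing $6\cdot\one$, such that every small vector in $\Lambda+(\bZ/q)\one$ or in $\Lambda^\perp$ is constant.
\end{lemma}

\begin{proof}
This is a random coding argument. Let $k=\lfloor d/2 \rfloor$. Generate $\Lambda$ by $6\cdot\one$ and by independent uniformly distributed $v_1,\dots,v_k \in \one^\perp \simeq (\bZ/q)^{d-1}$. Let $w \in A$ have order $r \geqslant 2$ modulo constants. It defines a character of $\one^\perp$ of order $r$, so it lies in $\Lambda^\perp$ with probability at most $r^{-k}$.

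If $\lambda \in (\bZ/q)^k$ has order $r'$, then $\sum\lambda_iv_i$ is uniformly distributed in the $r'$-torsion of $\one^\perp$. So it is congruent to $w$ modulo constants with probability at most $(r')^{2-d}$, and this requires $r \mid r'$. There are at most $(r')^k$ such $\lambda$. Hence each of the two bad events for the class of $w$ has probability at most $q\,r^{2-d/2}$.

Modulo constants, there are at most $d^3r^3$ small vectors of order $r$ of the first kind. Those of the second kind have the form $(q/r)b$ with $b \in \bZ_{\geqslant0}^d$ and $\sum b_i \leqslant r$. The probability of failure is therefore at most
$$
2q\sum_{r=2}^{q}\left(d^3r^3+\binom{d+r}{r}\right)r^{2-d/2}.
$$
The terms with $r \leqslant 2^{16}$ are bounded by a polynomial in $d$ times $2^{-d/2}$. For the other terms we have $\binom{d+r}{r} \leqslant 2^{7d}$ and $r^{-d/2} \leqslant 2^{-8d}$. So the bound tends to zero.
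\end{proof}

Fix such a $\Lambda$, with $d \geqslant 4$. Let $\Gamma \subset \mathrm{SL}_d(\bC)$ be the group of diagonal matrices with entries $\exp(2\pi\sqrt{-1}\,w_i/q)$, $w \in \Lambda$. Its scalar subgroup is $\mu_d$. Take coordinates $z_1,\dots,z_d,x,y$ on $\bC^{d+2}$, and let $H$ be the group generated by $\Gamma$, acting on the $z_i$, and by $\bC^*$, acting with weights $(1,\dots,1,2d,3d)$.

Write $\sigma=z_1\cdots z_d$. For $a,b \in \bC$ set
$$
\Phi=y^2-x^3-a\sigma^4x-b\sigma^6-\sum_{i=1}^d z_i^{q}, \qquad V=\{\Phi=0\} \subset \bC^{d+2}.
$$
The quotient $X_{a,b}=(V\setminus 0)/H$ is a hypersurface in the toric variety
$$
Z=\bP(1,\dots,1,2d,3d)/\Gamma .
$$
It has a single point $o$ with $z=0$. Let $\hX_{a,b}$ be the quotient by $\Gamma$ of the Weierstrass model over $\bP^{d-1}$ with equation $\Phi$. It has an elliptic fibration over the toric variety $\bP^{d-1}/\Gamma$, and the natural morphism $\hX_{a,b} \to X_{a,b}$ contracts the zero section to $o$.

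\begin{lemma} \label{models}
For all $a,b \in \bC$ the following hold.
\begin{enumerate}
\item $H$ acts freely on an open set $V^\circ \subset V$ whose complement has codimension at least $4$.
\item $X_{a,b}$ and $\hX_{a,b}$ are Calabi--Yau, and $\hX_{a,b}$ is terminal of Picard number two.
\item Every Calabi--Yau variety birational to $X_{a,b}$ is isomorphic to one of these two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lambda\gamma \neq 1$, with $\lambda \in \bC^*$ and $\gamma \in \Gamma$, fix a point of $V\setminus0$. If $z \neq 0$ at this point, then $\lambda^{-1}$ is an entry of $\gamma$. If $z=0$, then $xy \neq 0$ and $\lambda^d=1$. In both cases $\lambda^q=1$. So $h$ has determinant one, preserves $\Phi$, and acts on the $z_i$ through a nonzero vector $w \in \Lambda+(\bZ/q)\one$. By Lemma \ref{code}, $w$ has at least four nonzero coordinates. This proves (1), and shows that $X_{a,b}$ is an anticanonical divisor of $Z$.

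At a singular point of $V\setminus0$, the equations $z_i\,\partial\Phi/\partial z_i=0$ show that all $z_i^q$ are equal. Hence $\sigma \neq 0$ and the stabilizer is trivial. Where $\sigma \neq 0$, the variety $X_{a,b}$ has equation
$$
y^2=x^3+ax+b+\varphi, \qquad \varphi=\sum z_i^q/\sigma^6,
$$
over the torus $T$ of $\bP^{d-1}/\Gamma$. The exponents $m_i$ of $\varphi$ are the vertices of a simplex with barycenter zero. At a critical point the $d$ monomials are equal, so the Hessian in logarithmic coordinates is a nonzero multiple of the definite form $\sum m_i^2$. Thus the singular points of $X_{a,b}$ in this open set are isolated, of type $A_1$ or $A_2$, and they are terminal. All other singularities are quotient singularities. By Lemma \ref{anti}(1), $X_{a,b}$ is Gorenstein, and since its singularities are rational it is Calabi--Yau.

Crepant divisors over the quotient singularities correspond to stabilizer elements of age one \cite{ir}. Such an $h$ acts trivially on the normal direction to $V$, so its age can be computed on $\bC^{d+2}$. Age one forces $w$ to be small, hence constant. Then the fixed point is $o$, and $h$ is the scalar $\exp(2\pi\sqrt{-1}/d) \in \Gamma$. So the zero section of $\hX_{a,b}$ is the only crepant exceptional divisor, and $\hX_{a,b}$ is a terminal Calabi--Yau variety.

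The hypersurface $V$ is smooth in codimension three, so its graded coordinate ring is factorial \cite[XI.3.14]{sga}. Therefore the class groups of $X_{a,b}$ and $\hX_{a,b}$ have ranks one and two. The contraction and the fibration give two independent Cartier classes on $\hX_{a,b}$, so it is $\bQ$-factorial. This proves (2).

The two boundary rays of the nef cone of $\hX_{a,b}$ define a divisorial contraction and a fibration. Hence the nef cone equals the closed movable cone. Let $Y$ be a Calabi--Yau variety birational to $X_{a,b}$. A $\bQ$-factorial terminalization of $Y$ \cite{bchm} is isomorphic to $\hX_{a,b}$ in codimension one \cite[3.54]{km}, and so it is isomorphic to it. The only nontrivial birational contraction of $\hX_{a,b}$ is $X_{a,b}$, which proves (3).
\end{proof}

The next lemma uses Schlessinger's depth argument \cite{sch}.

\begin{lemma} \label{deform}
Let $\cY$ be flat and projective over $\bC[[t]]$, with special fiber $X_{a,b}$ or $\hX_{a,b}$. Then its generic fiber is birational to $X_{a',b'}$ for some $a',b' \in \bC[[t]]$.
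\end{lemma}

\begin{proof}
Write $X=X_{a,b}$ and $X^\circ=V^\circ/H$. Since $V$ is affine and Cohen--Macaulay, Lemma \ref{models}(1) gives $H^i(V^\circ,\sO)=0$ for $i=1,2$. The same groups vanish for $X^\circ$ by taking invariants, for $X$ by depth, and for $\hX_{a,b}$ by rationality of the singularities.

Suppose the special fiber is $\hX_{a,b}$. The pullback $L$ of an ample line bundle on $X$ extends to $\cY$, and $H^1(L^j)=0$ for all $j \geqslant 0$. So the section ring of the extension defines a flat deformation of $X$ which is birational to $\cY$. We may thus assume that the special fiber is $X$.

Since $H^2(X^\circ,\sO)=0$, the $H$-torsor $V^\circ \to X^\circ$ extends compatibly over all the thickenings of $X^\circ$ in $\cY$. Since $H^1(V^\circ,\sO)=0$, the rings of functions on these torsors are flat deformations of $\bC[V]$, graded by the characters of $H$. Lifting the generators and the single relation, we get a deformation of $\Phi$ over $\bC[[t]]$ with the same character. The hypersurface it defines in $Z$ agrees formally with $\cY$ along $X^\circ$, and hence along $X$ because $X$ is normal. By Grothendieck's existence theorem it is isomorphic to $\cY$.

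By Lemma \ref{code}, a $\Gamma$-invariant monomial in the $z_i$ of degree at most $q$ is a power of $\sigma$ or one of the $z_i^q$. So the only monomials with the character of $\Phi$ are
$$
y^2, \quad \sigma xy, \quad \sigma^3y, \quad x^3, \quad \sigma^2x^2, \quad \sigma^4x, \quad \sigma^6, \quad z_1^q,\ \dots,\ z_d^q .
$$
The coefficients of $y^2$, $x^3$ and $z_i^q$ are units. Completing the square and the cube and rescaling the variables gives the required form.
\end{proof}

To control limits we compare the poles of volume forms, as in the theory of weight functions \cite{mn}.

\begin{lemma} \label{limit}
Let $\cY \to C$ be a family of Calabi--Yau varieties over a smooth curve, whose generic fiber is birational to $X_{a,b}$ with $a,b \in \bC(C)$. Then every fiber is birational to $X_{\alpha,\beta}$ for some $\alpha,\beta \in \bC$.
\end{lemma}

\begin{proof}
We work near a point $0 \in C$ with local parameter $s$. After a ramified base change we can write $a=s^{-4k}a'$ and $b=s^{-6k}b'$, where $k \geqslant 0$, the functions $a',b'$ are regular, and $(a'(0),b'(0)) \neq (0,0)$ if $k>0$. Then $\cY$ is birational over $C$ to the family
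$$
\cX=\Big\{y^2=x^3+a'\sigma^4x+b'\sigma^6+s^{6k}\sum z_i^q\Big\} \subset Z \times C,
$$
whose special fiber $\cX_0$ is integral. Let $\eta$ be the wedge product of the relative residue form with $ds/s$. It has a simple pole along $\cX_0$.

We claim that $\eta$ has at most a simple pole along every divisor over $0$, on every birational model. For $k=0$ the fiber $\cX_0$ is canonical, and this follows from inversion of adjunction \cite[5.50]{km}. For $k>0$, the divisor $-\cX_0$ on $Z$ is the divisor of
$$
\frac{dx \wedge dy \wedge \theta}{y^2-x^3-a'(0)x-b'(0)} .
$$
On $\bP^2 \times (\bP^1)^{d-1}$ this form has simple poles along a normal crossing divisor, because the cubic is smooth or nodal. Hence $(Z,\cX_0)$ is log canonical. By \cite[5.50]{km}, so is $(Z \times C,\ \cX+Z \times 0)$ near $Z \times 0$. Taking the residue on a log resolution proves the claim.

Let $\eta'$ generate $K_{\cY}+\cY_0$ near $\cY_0$. The pair $(\cY,\cY_0)$ is purely log terminal, so $\cY_0$ is the only divisor over $0$, on any model, along which $\eta'$ has a pole. We have $\eta=h\eta'$ with $h \in \bC(C)$. If $h$ had a pole at $0$, the claim would fail along $\cY_0$. If $h$ had a zero, $\eta$ would have no pole along $\cX_0$. So $h$ is a unit, and $\cX_0$ is birational to $\cY_0$.

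If $k>0$, then $\cX_0$ is birational to the product of a plane cubic and $T$. It is therefore ruled, while $\cY_0$ is not. Thus $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Let $\mathscr{E}$ be the class of Calabi--Yau varieties birational to some $X_{a,b}$. We show that a family with one fiber in $\mathscr{E}$ has all its fibers in $\mathscr{E}$.

Any two points of the base lie on an irreducible curve, so we may assume that the base is a smooth curve $C$. By Lemmas \ref{models}(3) and \ref{deform}, the generic fiber becomes birational to some $X_{a,b}$ over a field extension of $\bC(C)$. The elements $a,b$ and the birational map are defined over a finitely generated $\bC(C)$-algebra. By specializing, we may therefore take the extension to be finite. Lemma \ref{limit}, applied over the corresponding finite cover of $C$, gives the assertion.

Hence every Calabi--Yau variety connected to $\hX_{0,0}$ is isomorphic to some $X_{a,b}$ or $\hX_{a,b}$. The former is singular at $o$ and the latter has Picard number two, so neither is a smooth hypersurface in $\bP^{d+1}$.
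\end{proof}

Two problems are left open by our results.

\begin{question}
Is every Calabi--Yau Weierstrass model over a smooth rationally connected 3-fold connected to the sextic 4-fold?
\end{question}

\begin{question}
What is the least $n$ for which Theorem \ref{main} fails? Does it hold in all dimensions if the toric base is smooth?
\end{question}

\end{document}
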